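# Two-Lag Recurrence: a data-driven method that recovers the local instability of dynamical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The predictability of a chaotic system varies from state to state, and it often has to be assessed from data alone. Time-lagged recurrence does this by counting the neighbours of a state that are still its neighbours at a later time. Its relation to the actual growth of errors has remained heuristic. Here we derive that relation for Sinai–Ruelle–Bowen (SRB) measures. The finite-time Lyapunov exponents enter with a shift caused by the use of quantile neighbourhoods. On an explicit analytic attractor, this shift makes the more unstable states appear more predictable. We then introduce *two-lag recurrence*, an index that also uses only distances between observed states. For every SRB measure, at almost every state and every finite horizon, it converges to exactly the inverse of the local expansion of unstable volumes. The result holds in any dimension and allows zero Lyapunov exponents, so it covers the Lorenz-63 system. A real-time version has the same limit, and on mixing uniformly hyperbolic attractors both versions converge at a polynomial rate in the length of the record.

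## 1 Introduction

Since the work of Lorenz [1], the limited predictability of deterministic systems has been understood through the separation of nearby trajectories. Lyapunov exponents measure this separation on average [2]. A forecast starts from one state and covers a finite time, so the quantities relevant to it are the local, finite-time exponents [3].

When the equations are unknown, one can fit the tangent map to neighbouring observations [2–4]. Mera and Morán gave sufficient conditions for this procedure to converge [5]. It requires an approximation of the forward operator along the trajectory.

A second family of methods only counts recurrences. Ratios of correlation sums estimate a global entropy [6]. The extremal index is related to the unstable Jacobian at periodic points [7], although its value depends on the metric [8]. Faranda and Vaienti gave a heuristic link between a global extremal index and the positive exponents [9]. The geometric idea behind these links is that of the volume lemma for hyperbolic sets [10], which holds up to constant factors.

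The closest work to ours is that of Dong, Faranda, Gualandi, Lucarini and Mengaldo [11]. Their time-lagged recurrence $\alpha_\eta(\zeta)$ assigns a predictability to each state $\zeta$ and horizon $\eta$, and they support it with numerical evidence. They raise the possible relation

$$\alpha_\eta(\zeta)\approx\exp\Big(-\eta\sum_{\lambda_j>0}\lambda_j\Big),\tag{1}$$

where the $\lambda_j$ are the finite-time exponents at $\zeta$. They caution that their two neighbourhoods have different radii, and they do not quantify the effect. Their real-time proxy is likewise supported numerically.

In this work we prove a corrected form of Eq. 1 and show that the correction can reverse the ranking of states. We then construct an index for which the intended relation becomes an exact limit. To our knowledge, no earlier index based on recurrence counts has been proved to have this property at typical states.

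## A local data-driven approach

Let $M$ be a smooth $m$-dimensional submanifold of the observation space $\mathbb R^n$, and let dist be the Euclidean distance. The dynamics $f$ is a $C^2$ diffeomorphism between open subsets of $M$, for example the time-step map of a flow. It preserves a compactly supported probability measure $\mu$. We write $\zeta^j=f^j(\zeta)$.

Fix a quantile $q$. Following [11], let $e^{-s(q,\zeta)}$ be the radius of the smallest closed ball around $\zeta$ with mass at least $1-q$. Let $U(\zeta)$ be this ball, with ties on its boundary broken so that its mass is exactly $1-q$. Replacing counts by masses, as is appropriate for a long record, time-lagged recurrence is

$$\alpha_\eta(\zeta)=\frac{\mu\big(U(\zeta)\cap f^{-\eta}U(\zeta^\eta)\big)}{1-q}.\tag{2}$$

Our index uses a second lag $L$, directed into the past. For a parameter $\kappa\ge0$, define

$$D_j(y)=\max\big\{e^{\kappa L}\operatorname{dist}(f^{-L}y,\zeta^{-L}),\ \operatorname{dist}(f^jy,\zeta^j)\big\}.\tag{3}$$

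For a state $y=\mathbf x(t)$ of the record, this is read from $\mathbf x(t-L)$ and $\mathbf x(t+j)$. Given a radius $r$ and an exponent $\gamma$, the *two-lag recurrence* is

$$\beta_\eta(\zeta)=\frac{\sum_{t=1}^N\phi\big(D_\eta(\mathbf x(t))/r\big)}{\sum_{t=1}^N\phi\big(D_0(\mathbf x(t))/r\big)},\qquad \phi(x)=\min\{1,x^{-\gamma}\}.\tag{4}$$

The radius can be set by a quantile of $D_0$. A fixed Theiler window does not affect the limit $N\to\infty$.

Eq. 4 differs from Eq. 2 in three ways.

1. The same radius is used at both times. This removes the shift described in Theorem 1.
2. Neighbours must also have been close in the past. This aligns them with the unstable directions, as the spin-up of tangent vectors does in [12].
3. Distant states receive a power-law weight. This gives convergence as $r\to0$ without any doubling assumption on $\mu$. Other weights have been used for correlation sums [13] and in the appendix of [11].

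## Results and discussion

We assume that $\mu$ is *smooth along* a field $F$ of $k$-dimensional subspaces, with $1\le k<m$ (see Materials and Methods). An SRB measure is, by definition, smooth along its unstable spaces.

### What time-lagged recurrence measures

Let $e^{\eta\lambda_1}\ge\dots\ge e^{\eta\lambda_m}$ be the singular values of $Df^\eta(\zeta)$. Let $V$ be the span of the last $m-k$ right singular vectors, and let $\psi$ be the smallest angle between $F_\zeta$ and $V$. Our error bounds involve

$$K_0=1+\log(1/\sin\psi),\qquad K_1=K_0+\eta(\lambda_{k+1}-\lambda_m).$$

Put $\xi=-\log(1-q)$ and $s(\xi)=s(q,\zeta)$. We average over scales by

$$\langle Y\rangle=\limsup_{X\to\infty}\frac1X\int_{\xi_0}^XY(\xi)\,d\xi,$$

where $\xi_0$ is any large constant. The growth rate of the quantile radius is

$$\bar\lambda=\frac{s(q,\zeta)-s(q,\zeta^\eta)}{\eta}.$$

With $c=\eta\sum_{j\le k}(\lambda_j-\lambda_m)$, we also define

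$$\lambda_*=\lambda_m+\frac{s(\xi)-s(\xi-c)}{\eta}.$$

**Theorem 1.** *Define $\mathcal E$ by*

$$\alpha_\eta(\zeta)=\exp\Big(-\eta\sum_{j\le k}(\lambda_j-\bar\lambda)^++\mathcal E\Big).\tag{5}$$

*There is a constant $C$, depending only on $m$, such that the following hold for $\mu$-almost every $\zeta$ and every $\eta\ge1$ with $\psi>0$.*

*(a) $\big\langle|\mathcal E|\,\mathbf 1\{\bar\lambda\ge\lambda_{k+1}\}\big\rangle\le CK_0$.*

*(b) $\langle|\mathcal E|\rangle+\eta\langle|\bar\lambda-\lambda_*|\rangle\le CK_1$.*

*(c) If $k=1$ and $\mu$ has local dimension $d$ at $\zeta$, then*

$$\big|\langle\log\alpha_\eta\rangle+(1-1/d)\,\eta(\lambda_1-\lambda_m)\big|\le CK_1.\tag{6}$$

*If $\mu$ is doubling at $\zeta$, then (a) and (b) hold without averaging for all $q$ close to 1, with $C$ depending also on the doubling constant.*

The proof is in SI Appendix sections 1–3. To interpret $\lambda_*$, note that $d_q=c/[s(\xi)-s(\xi-c)]$ is the slope of log-mass against log-radius over a finite range of scales. It is therefore a finite-scale local dimension, and

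$$\lambda_*=\frac{\lambda_1+\dots+\lambda_k+(d_q-k)\lambda_m}{d_q}.\tag{7}$$

This vanishes exactly when $d_q$ and the finite-time exponents satisfy a Kaplan–Yorke relation [14]. At fixed exponents, a larger $d_q$ lowers $\lambda_*$. When $K_1$ is moderate, an association between high local dimension and low $\alpha_\eta$ is thus partly built into the index.

### Lorenz-63 and Hénon attractors

At the classical parameters, the physical measure of the Lorenz-63 system is smooth along the two-dimensional centre-unstable spaces [15; 16, Theorem C]. Here $m=3$ and $k=2$, so $K_1=K_0$, which stays bounded as $\eta\to\infty$. Therefore

$$-\log\alpha_\eta=\eta(\lambda_1-\lambda_*)^++\eta(\lambda_2-\lambda_*)^+$$

up to an error whose scale average is bounded for large $\eta$. The contracting exponent enters through Eq. 7, although it is absent from Eq. 1.

Eq. 6 applies, again with bounded error, to every ergodic SRB measure on a surface. This includes the Hénon attractors of [17]. Young's formula gives $d=1+\chi_1/|\chi_2|$, where $\chi_1>0>\chi_2$ are the asymptotic exponents [18]. Hence $(1-1/d)(\chi_1-\chi_2)=\chi_1$, and Eq. 1 gives the correct long-time rate. The dependence on the state, however, is governed by $\lambda_1-\lambda_2$.

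### A solenoid on which the ranking is reversed

On the solid torus $\{(\theta,z):\theta\in\mathbb R/\mathbb Z,\ z\in\mathbb C,\ |z|\le1\}$, consider

$$f(\theta,z)=\Big(g(\theta),\ \tfrac12e^{2\pi i\theta}+\tfrac1{20}g'(\theta)^2z\Big),\qquad g(\theta)=2\theta+\frac{\sin2\pi\theta}{4\pi}.\tag{8}$$

This variant of the Smale solenoid has a uniformly hyperbolic attractor. Let $\mu$ be its SRB measure. Let $J_\eta(\zeta)$ be the factor by which an infinitesimal error in the unstable direction grows in $\eta$ steps.

**Proposition.** *There are constants $C$, $\eta_0$ and $d>1$ such that the following hold for all $\eta\ge\eta_0$.*

*(a) For almost every $\zeta$, the geometric mean $e^{\langle\log\alpha_\eta\rangle}$ is within a factor $C$ of $\big(20^{-\eta}J_\eta(\zeta)\big)^{1-1/d}$.*

*(b) If $\zeta$ and $\zeta'$ lie on the same local unstable manifold and $J_\eta(\zeta)\ge J_\eta(\zeta')$, then*

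$$\liminf_{q\to1}\frac{\alpha_\eta(\zeta)}{\alpha_\eta(\zeta')}\ge\frac1C\Big(\frac{J_\eta(\zeta)}{J_\eta(\zeta')}\Big)^{1/7}.$$

*For two independent states drawn from $\mu$, the geometric mean ranks the more unstable one as more predictable with probability tending to 1 as $\eta\to\infty$.*

The proof is in SI Appendix section 4. Eq. 1 would give $\alpha_\eta\approx1/J_\eta$, whereas here the index increases with $J_\eta$. This happens with unlimited noise-free data and at arbitrarily high quantiles.

### Exact recovery of local instability

Suppose that $\kappa\ge0$ is not a Lyapunov exponent at $\zeta$. Let $E_\zeta$ be the sum of the Oseledets spaces with exponents greater than $\kappa$, and put

$$J_\eta(\zeta)=\big|\det\big(Df^\eta(\zeta)|_{E_\zeta}\big)\big|.$$

If $\kappa$ is below the smallest positive exponent, $J_\eta$ is the unstable Jacobian. Then $\eta^{-1}\log J_\eta$ is the sum of the local exponents of the unstable directions, as computed from the tangent equations after spin-up [12]. One can take $\kappa=0$ if no exponent vanishes, and any $\kappa$ strictly between zero and the maximal exponent for Lorenz-63.

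**Theorem 2.** *Let $\mu$ be an SRB measure, and suppose that the empirical distribution of the record converges to $\mu$. For $\mu$-almost every $\zeta$ the following holds. Let $\gamma$ exceed the upper local dimension of $\mu$ at $\zeta$; any $\gamma>m$ suffices. Let $\delta>0$ be smaller than the distance from $\kappa$ to the Lyapunov spectrum. Then for each integer $\eta$ there is a constant $C$ such that, for all large $L$,*

$$\limsup_{r\to0}\ \lim_{N\to\infty}\ \big|\log\beta_\eta(\zeta)+\log J_\eta(\zeta)\big|\le Ce^{-\delta L}.\tag{9}$$

The proof is in SI Appendix section 5. The limit $1/J_\eta(\zeta)$ has no unknown prefactor. It requires no average over states or scales, and it holds already for $\eta=1$.

Placing $\kappa$ in successive gaps of the spectrum and taking ratios gives the local growth rate associated with each distinct positive exponent. The index can also exceed 1. In the limit, this happens exactly when unstable volumes temporarily contract.

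### A note on real-time predictability

Eq. 4 uses the future of the reference state only through $\zeta^\eta$. Let $\mathbf x(t_*)$ be the state of the record closest to $\zeta$. Define $\hat\beta_\eta$ by replacing $\zeta^\eta$ with $\mathbf x(t_*+\eta)$. This version needs only the historical record, the present state and the state $L$ steps earlier.

**Theorem 3.** *(a) Theorem 2 also holds for $\hat\beta_\eta$.*

*(b) Let $\mu$ be the SRB measure of a mixing uniformly hyperbolic attractor, let $\mathbf x(0)$ be drawn from $\mu$, and take $\gamma>m$. There are $A,c_0>0$ with the following property. Set $L=\lfloor c_0\log N\rfloor$ and $r=e^{-AL}$. For almost every fixed $\zeta$, every $\eta$ and all large $N$,*

$$|\log(\beta_\eta J_\eta)|+|\log(\hat\beta_\eta J_\eta)|\le CN^{-c_0\delta}$$

*with probability at least $1-CN^{-1/2}$, where $C$ is independent of $N$. The constants $A$ and $c_0$ do not depend on how $M$ is embedded in the observation space.*

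The proof is in SI Appendix section 6.

## Conclusions

Time-lagged recurrence compares the finite-time Lyapunov exponents with the growth rate of a quantile radius. That rate reflects contraction and the geometry of the measure, and it can outweigh the differences in instability between states. Two-lag recurrence removes this effect. It converges to the inverse unstable Jacobian for every SRB measure, also in real time, without fitting a forward operator.

These results are asymptotic and concern deterministic, finite-dimensional systems. We have run no numerical experiments, and the exponent in Theorem 3 is not optimised. The condition on the past leaves fewer neighbours, so short records may not reach the regime of Theorem 2, especially on attractors of high dimension. For the same reason, our results neither confirm nor contradict the atmospheric findings of [11].

## Materials and Methods

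### Smooth conditional measures

We call $\mu$ smooth along $F$ if it has a measurable partition with two properties. Each atom $W$ lies in an immersed $k$-dimensional $C^1$ submanifold tangent to $F$. Each conditional measure $\mu_W$ is absolutely continuous with respect to volume on that submanifold. For SRB measures the submanifolds are the unstable manifolds [19].

Each $\mu_W$ is then rectifiable. At $\mu_W$-almost every $y$, its magnification by $1/r$, divided by $r^k$, converges weakly to $\varrho(y)$ times volume on $F_y$, with $0<\varrho(y)<\infty$ [20, Theorem 2.83].

### Standard dynamical facts

We use the Oseledets theorem [2]. If $F$ is the sum of the leading Oseledets spaces, it implies that $V$ converges to the sum of the remaining ones as $\eta\to\infty$. In that case $K_0$ is bounded for large $\eta$.

On a $C^2$ uniformly hyperbolic attractor, the unstable spaces are Hölder continuous and the local unstable discs are uniformly $C^2$. The conditional SRB densities on these discs have uniformly Hölder logarithms. If the attractor is mixing, correlations of Lipschitz functions decay exponentially, with a constant proportional to the product of their Lipschitz norms [10, 21].

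# Supporting Information Appendix

## 1 Local flatness of the measure

Cover the support of $\mu$ by finitely many charts that distort lengths by at most a factor 2. Given $\zeta$, compose one chart with an affine map so that $\zeta$ becomes the origin of $T_\zeta M$ and the derivative there is the identity. Let $B_r$ be the ball of radius $r$ in $T_\zeta M$. Then $\operatorname{dist}(y,\zeta)=|y|(1+O(|y|))$.

Tangent measures are known to be translation invariant along smooth directions [22, Proposition 2.9]. We need a version of this fact that holds at all small scales.

**Lemma 1.** *For almost every $\zeta$ there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for small $r$,*

$$\Big|\int h(y/r)\,d\mu(y)\Big|\le\omega(r)\,\mu(B_{8r})$$

*for every 1-Lipschitz $h$ that vanishes outside $B_1$ and has zero integral on each translate of $F_\zeta$. For the SRB measure of a uniformly hyperbolic attractor, this holds at every point of the attractor with $\omega(r)=Cr^{a_0}$, for some $a_0>0$.*

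*Proof.* It suffices to prove the bound in a fixed chart, with $B(\zeta,2r)$ on the right. Changing the norm then gives the factor 8. Put

$$\varepsilon_r(y)=\sup_u\Big|\frac1{\varrho(y)r^k}\int u\Big(\frac{z-y}r\Big)d\mu_{W(y)}(z)-\int_{F_y}u\Big|,$$

where $u$ ranges over the 1-Lipschitz functions vanishing outside the ball of radius 2. This family is compact, so $\varepsilon_r(y)\to0$ almost everywhere.

By the theorems of Egorov and Lusin, there are compact sets $G$, of measure arbitrarily close to full, on which this convergence is uniform and $F$ is continuous. By Besicovitch's theorem, almost every $\zeta\in G$ is a $\mu$-density point of $G$. Fix such a point and an atom $W$, and let $h_r(z)=h((z-\zeta)/r)$.

If $W$ does not meet $G\cap B(\zeta,r)$, then $|\int h_r\,d\mu_W|\le\mu_W(B(\zeta,r)\setminus G)$.

Otherwise choose $y$ in this intersection. The function $u(w)=h((y-\zeta)/r+w)$ belongs to the family above and has zero integral on $F_\zeta$. Hence

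$$\Big|\int h_r\,d\mu_W\Big|\le\varrho(y)r^k\big[\varepsilon_r(y)+C\operatorname{dist}(F_y,F_\zeta)\big].$$

The bracket tends to zero uniformly in $y$. Testing with $(1-|w|)^+$ gives $\varrho(y)r^k\le C\mu_W(B(\zeta,2r))$ for small $r$. Integrating the two cases over the atoms proves the bound.

On a hyperbolic attractor, partition a neighbourhood of $\zeta$ into local unstable discs. The bracket is then $O(r^{a_0})$ at all nearby points of the attractor, and no exceptional set is needed. ∎

We apply the lemma as follows. Let $T$ be an invertible linear map such that $T-\mathrm{Id}$ takes values in $F_\zeta$. It maps each translate of $F_\zeta$ onto itself, with Jacobian $|\det T|$. Let $\nu$ be a norm such that $\{\nu\le2\}$ and $\{\nu\circ T\le2\}$ lie in $B_b$.

For $0<\epsilon\le\log2$, let $\chi$ equal 1 on $[0,1]$, vanish beyond $e^\epsilon$, and be linear in between. Then $|\det T|\,\chi(\nu(Ty))-\chi(\nu(y))$ has zero integral on each translate of $F_\zeta$. After rescaling, Lemma 1 gives

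$$\begin{aligned}|\det T|\,\mu\{\nu\circ T\le\rho\}&\le\mu\{\nu\le e^\epsilon\rho\}+\Omega\,\omega(b\rho)\,\mu(B_{8b\rho}),\\ \mu\{\nu\le\rho\}&\le|\det T|\,\mu\{\nu\circ T\le e^\epsilon\rho\}+\Omega\,\omega(b\rho)\,\mu(B_{8b\rho}),\end{aligned}\tag{S1}$$

where $\Omega=b\epsilon^{-1}\big(\operatorname{Lip}\nu+|\det T|\operatorname{Lip}(\nu\circ T)\big)$.

## 2 The scale dependence of the mass

Let $I(t)=-\log\mu\{\operatorname{dist}(\cdot,\zeta)\le e^{-t}\}$. Then $I(t)\le\xi$ if and only if $t\le s(\xi)$. Define

$$W_R(\xi)=I(s(\xi)+R)-I(s(\xi)-R).$$

**Lemma 2.** *For almost every $\zeta$:*

*(i) for each fixed $x\ge0$, we have $0\le s(\xi)-s(\xi-x)\le x+4$ for large $\xi$;*

*(ii) for $R\ge1$, we have $\langle W_R\rangle\le CR$ and $\langle W_R^2\rangle\le CR^2$, with $C$ depending only on $m$.*

*Proof.* (i) Let $T$ multiply $F_\zeta$ by $e^{x+1}$ and fix its orthogonal complement. Eq. S1 with $\nu=|\cdot|$ and $b=2$ gives

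$$e^{x+1}\mu(B_{e^{-x-1}\rho})\le2\mu(B_{16\rho})$$

for small $\rho$. Since $16<e^3$, we obtain $I(t+x+4)\ge I(t)+x$ for large $t$, which implies (i). As $x$ is arbitrary, it also follows that $\limsup s(\xi)/\xi\le1$.

(ii) Let $\Delta_j=I(j+1)-I(j)$. We first show that, almost everywhere,

$$\limsup_{p\to\infty}\frac1p\sum_{j=0}^p\Delta_j^3\le C.\tag{S2}$$

For a dyadic grid in a fixed chart, let $Q_i$ be the cube of side $2^{-i}$ containing $\zeta$. Put $X_i=\log[\mu(Q_i)/\mu(Q_{i+1})]$. When $\zeta$ is drawn from $\mu$, we have $\mathbb E[e^{X_i}\mid Q_i]\le2^m$. The conditional means of $X_i^3$ and $X_i^6$ are therefore bounded. The strong law for square-integrable martingale differences gives Eq. S2 with $X_i$ in place of $\Delta_j$.

To pass to balls we use the standard one-third trick. At level $i\ge0$, the endpoints of the dyadic intervals and those of their translates by $1/3$ are at least $2^{-i}/3$ apart. Hence every small ball lies in a cube of comparable size from one of the $2^m$ grids translated by $\{0,1/3\}^m$. A ball centred at $\zeta$ also contains a cube $Q_i$ of comparable size from that grid. Thus $\Delta_j$ is at most the sum, over these grids, of the $X_i$ with $|i-j/\log2|\le C$. This proves Eq. S2.

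We may take $R$ to be an integer. The set of $\xi$ with $j\le s(\xi)<j+1$ has length $\Delta_j$, and on it $W_R\le\sum_{|i-j|\le R}\Delta_i$. For $l=1,2$, Hölder's inequality gives

$$\int_{\xi_0}^XW_R^l\,d\xi\le(2R+1)^l\sum_{j\le s(X)+R}\Delta_j^{l+1}.$$

Now use Eq. S2, the inequality $\Delta^2\le1+\Delta^3$, and $\limsup s(X)/X\le1$. ∎

## 3 Proof of Theorem 1

**Masses of boxes.** Use coordinates $y_j$ in the basis $e_j$ of right singular vectors. For $\mathbf a\in[0,\infty)^k$, write $|\mathbf a|=\sum a_j$ and

$$P(t,\mathbf a)=\{y:\ |y_j|\le e^{-t-a_j}\text{ for }j\le k,\ \ |y_j|\le e^{-t}\text{ for }j>k\}.$$

For $j\le k$, choose $\tilde e_j\in F_\zeta$ with $\tilde e_j-e_j\in V$. Then $|\tilde e_j|\le1/\sin\psi$. Define

$$Ty=y+\sum_{j\le k}(e^{a_j}-1)y_j\tilde e_j.$$

This map multiplies $\tilde e_j$ by $e^{a_j}$ and fixes $V$, so $\det T=e^{|\mathbf a|}$. With $b=2m/\sin\psi$, we have $\|T^{-1}\|\le b/2$ and

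$$\{|Ty|\le e^{-t}/b\}\subset P(t,\mathbf a)\subset\{|Ty|\le be^{-t}\}.$$

Put $\ell=\log(16b^2)\le CK_0$. Eq. S1 with $\epsilon=\log2$ yields

$$e^{-I(t+\ell)}-o(1)e^{-I(t-\ell)}\le e^{|\mathbf a|}\mu(P(t,\mathbf a))\le2e^{-I(t-\ell)}$$

as $t\to\infty$, uniformly for bounded $\mathbf a$. Fix $H>0$. For large $t$ with $I(t+\ell)-I(t-\ell)\le H$, it follows that

$$I(t-\ell)-1\le-\log\mu(P(t,\mathbf a))-|\mathbf a|\le I(t+\ell)+1.\tag{S3}$$

**Regular scales.** The map $f^\eta$ preserves $\mu$ and sends a small ball of radius $\rho$ into a ball of radius $(e^{\eta\lambda_1}+o(1))\rho$. Using this and the corresponding fact for $f^{-\eta}$, we get

$$\lambda_m-o(1)\le\bar\lambda\le\lambda_1+o(1)\qquad(\xi\to\infty).\tag{S4}$$

All the log-radii used below therefore lie within a distance $R_0$ of $s=s(\xi)$, where $R_0$ is independent of $\xi$ and $H$. Call $\xi$ *regular* if $W_{R_0}(\xi)\le H$. At large regular $\xi$, Eq. S3 applies to every box below.

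**The overlap.** Take $a_j=\eta(\lambda_j-\bar\lambda)^+$ and $v=\eta(\lambda_{k+1}-\bar\lambda)^+$. By Eq. S4, $v\le v_0:=\eta(\lambda_{k+1}-\lambda_m)+1$ for large $\xi$.

The set $f^{-\eta}U(\zeta^\eta)$ lies between the two ellipsoids $\{|Df^\eta y|\le2^{\pm1}e^{-s+\eta\bar\lambda}\}$. Comparing coordinates gives

$$P(s+v+\ell,\mathbf a)\subset U(\zeta)\cap f^{-\eta}U(\zeta^\eta)\subset P(s-\ell,\mathbf a).$$

Since $I(s-2\ell)\le\xi\le I(s+2\ell)$, Eq. S3 gives

$$|\mathcal E|\le1+W_{v+2\ell}(\xi).\tag{S5}$$

**The second radius.** Put $c_j=\eta(\lambda_j-\lambda_m)$ for $j\le k$, and $s'=s-\eta(\bar\lambda-\lambda_m)$. The same ellipsoids give

$$P(s'+v_0+\ell,\mathbf c)\subset f^{-\eta}U(\zeta^\eta)\subset P(s'-\ell,\mathbf c).$$

The middle set has mass $e^{-\xi}$, and $|\mathbf c|=c$. By Eq. S3,

$$I(s'-2\ell)\le\xi-c+1,\qquad I(s'+v_0+2\ell)>\xi-c-2.$$

Hence $s(\xi-c-2)-v_0-2\ell\le s'\le s(\xi-c+1)+2\ell$. Lemma 2(i) now gives

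$$\eta|\bar\lambda-\lambda_*|=|s'-s(\xi-c)|\le v_0+2\ell+6.\tag{S6}$$

**The remaining scales.** Enlarging $R_0$ at the outset if necessary, the overlap contains the ball of radius $e^{-s-R_0}$ for all large $\xi$. Thus $0\le-\log\alpha_\eta\le W_{R_0}$. By Eq. S4 and Lemma 2(i), both $|\mathbf a|$ and $\eta|\bar\lambda-\lambda_*|$ are bounded independently of $\xi$ and $H$.

For large $H$, each error at an irregular scale is therefore at most $2W_{R_0}\le2W_{R_0}^2/H$. By Lemma 2(ii), these scales contribute at most $CR_0^2/H$ to the averages.

Average Eqs. S5 and S6 using Lemma 2(ii), and let $H\to\infty$. The case $v=0$ gives (a), and the bound $v\le v_0$ gives (b). If $\mu$ is doubling at $\zeta$, then $W_R\le CR$ for large $\xi$. Every large $\xi$ is then regular for a suitable $H$, and no averaging is needed.

**Part (c).** For $k=1$, Eq. S4 gives $\eta(\lambda_1-\bar\lambda)^+=\eta(\lambda_1-\bar\lambda)+o(1)$. By (b),

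$$-\log\alpha_\eta=c-[s(\xi)-s(\xi-c)]\tag{S7}$$

up to an error whose absolute value has average at most $CK_1$. Since $s(\xi)/\xi\to1/d$,

$$\frac1X\int_{\xi_0}^X[s(\xi)-s(\xi-c)]\,d\xi=\frac1X\int_{X-c}^Xs(\xi)\,d\xi+o(1)\longrightarrow\frac cd.$$

This proves Eq. 6. ∎

## 4 The solenoid

We write $\asymp$ for equality up to uniform constant factors.

**Geometry.** Since $3/2\le g'\le5/2$, the two preimages of an angle are at least $2/5$ apart. Their fibres map to discs of radius at most $5/16$, whose centres are at least $\sin(2\pi/5)>0.95$ apart. Thus $f$ embeds the solid torus in its interior, with a uniform gap between the two branches.

Let $G=(g^\eta)'(\theta)$. In one step, the ratio of the fibre contraction to the angular expansion is $g'/20\le1/8$. Hence $Df^\eta$ is a uniformly bounded shear times $\operatorname{diag}(G,20^{-\eta}G^2,20^{-\eta}G^2)$, and unstable curves have bounded slope. It follows that

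$$J_\eta\asymp e^{\eta\lambda_1}\asymp G,\qquad e^{\eta\lambda_2}\asymp e^{\eta\lambda_3}\asymp20^{-\eta}G^2,$$

and so

$$c=\eta\log20-\log J_\eta+O(1).\tag{S8}$$

The inequality $J_\eta\le e^{\eta\lambda_1}\sin\psi+e^{\eta\lambda_2}$ shows that $K_1$ is uniformly bounded for $\eta\ge\eta_0$.

**Masses of balls.** Let $\theta_{-p}$ be the angle of $\zeta^{-p}$. Put $G_p=(g^p)'(\theta_{-p})$ and $\rho_p=20^{-p}G_p^2$.

Over a short arc of angles, the $p$-th image of the solid torus consists of $2^p$ tubes of bounded slope. By bounded distortion and the gap between branches, the tube through $\zeta$ has radius $\asymp\rho_p$ and is at least a constant times $\rho_p$ away from the others. Its portion over an arc of length $\rho_p$ is the image under $f^p$ of all the fibres over an arc of length $\asymp\rho_p/G_p$.

The angular marginal of $\mu$ has a density bounded above and below. Since $9/80\le\rho_{p+1}/\rho_p\le5/16$, we conclude that

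$$\mu(B(\zeta,\rho_p))\asymp\rho_p/G_p.\tag{S9}$$

In particular, $\mu$ is uniformly doubling. By the ergodic theorem, its local dimension is almost everywhere

$$d=1+\frac{\chi}{\log20-2\chi}>1,\qquad\chi=\int\log g'\,d\mu.$$

Part (a) follows from Eqs. 6 and S8.

**Fixed quantiles.** Lemma 1 holds at every point of the attractor and $\mu$ is doubling. So Eq. S7 holds at every point, for all large $\xi$, with a uniformly bounded error.

On a common local unstable manifold, $G_p(\zeta)\asymp G_p(\zeta')$. By Eq. S9, the functions $s(\cdot)$ of the two states differ by $O(1)$. Since $(3/2)^6>80/9$, Eq. S9 also gives

$$I(t')-I(t)\ge\tfrac76(t'-t)-O(1)\qquad(t'\ge t).$$

Let $c'$ be the value of $c$ at $\zeta'$. By Eq. S8, $c'-c=\log[J_\eta(\zeta)/J_\eta(\zeta')]+O(1)$. Therefore

$$\log\frac{\alpha_\eta(\zeta)}{\alpha_\eta(\zeta')}=c'-c-[s(\xi-c)-s(\xi-c')]+O(1)\ge\frac{c'-c}7-O(1),$$

which is (b).

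**Independent states.** The function $\log g'$ attains its maximum only at the fixed point $0$. Its averages over periodic orbits are therefore not all equal, and its Birkhoff sums satisfy a central limit theorem with positive variance [10, 21]. For independent states, $|\log J_\eta(\zeta)-\log J_\eta(\zeta')|\to\infty$ in probability. The last assertion of the Proposition now follows from (a). ∎

## 5 Proof of Theorem 2

The weights are bounded and continuous. As $N\to\infty$, the index therefore tends to $Z_\eta(r)/Z_0(r)$, where

$$Z_j(r)=\int\phi(D_j/r)\,d\mu=\int_1^\infty M_j(rx)\,\gamma x^{-\gamma-1}dx,\qquad M_j(\rho)=\mu\{D_j\le\rho\}.$$

The power-law tail gives

$$Z_j(xr)\le x^\gamma Z_j(r)\qquad(x\ge1).\tag{S10}$$

Below, $j\in\{0,\eta\}$, $L$ is large, and constants are independent of $L$ and $r$. We let $\Lambda>1$ denote a constant that may be enlarged finitely many times.

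**Separating the directions.** Write $y=u+v$, with $u\in E_\zeta$ and $v$ in the sum of the other Oseledets spaces. Let $S=e^{\kappa L}Df^{-L}(\zeta)$. The Oseledets theorem gives

$$|Su|\le Ce^{-\delta L}|u|,\qquad|Sv|\ge C^{-1}e^{\delta L}|v|.$$

Define the norms $\nu_j(y)=\max\{|Sv|,|Df^ju|\}$. They satisfy $2|y|/b\le\nu_j(y)\le\Lambda^L|y|$ for a constant $b$. Moreover,

$$\big|\max\{|Sy|,|Df^jy|\}-\nu_j(y)\big|\le\max\{|Su|,|Df^jv|\}\le Ce^{-\delta L}\nu_j(y).$$

By Taylor's formula, $D_j(y)$ differs from $\max\{|Sy|,|Df^jy|\}$ by at most $\Lambda^L|y|^2$ when $|y|\le\Lambda^{-L}$. Enlarging $\Lambda$, we obtain

$$e^{-\epsilon}\nu_j\le D_j\le e^\epsilon\nu_j\quad\text{on }B_{\Lambda^{-L}},\qquad\epsilon=C'e^{-\delta L}.\tag{S11}$$

Since $f^j$ is bi-Lipschitz on the support of $\mu$, the set $\{D_j\le\rho\}$ lies in $B_{C\rho}$ up to a null set.

**Comparing the counts.** Let $T$ act on $E_\zeta$ as the positive square root of $(Df^\eta|_{E_\zeta})^*(Df^\eta|_{E_\zeta})$, and let it fix the other Oseledets spaces. Then

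$$\nu_\eta=\nu_0\circ T,\qquad\det T=J_\eta.$$

Because $\kappa\ge0$, the range of $T-\mathrm{Id}$ lies in the unstable space. We may therefore combine Eqs. S1 and S11. After enlarging $\Lambda$ again, for $\rho\le\Lambda^{-L}$ we have

$$\begin{aligned}J_\eta M_\eta(\rho)&\le M_0(e^{3\epsilon}\rho)+\Lambda^L\omega(2b\rho)M_0(\Lambda^L\rho),\\ M_0(\rho)&\le J_\eta M_\eta(e^{3\epsilon}\rho)+\Lambda^L\omega(2b\rho)M_0(\Lambda^L\rho).\end{aligned}\tag{S12}$$

**Integrating over the radius.** Choose $\gamma'<\gamma$ above the upper local dimension at $\zeta$. For small $r$,

$$Z_0(r)\ge\mu(B_{\Lambda^{-L}r})\ge(\Lambda^{-L}r)^{\gamma'}.\tag{S13}$$

Put $a=(\gamma-\gamma')/(2\gamma)$ and suppose that $r^a\le\Lambda^{-L}$. Integrate Eq. S12, with $\rho=rx$, against $\gamma x^{-\gamma-1}dx$ over $1\le x\le r^{a-1}$. The omitted range contributes at most $r^{(1-a)\gamma}$ to either $Z_j$. Using Eqs. S10 and S13, we find

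$$J_\eta Z_\eta\le(e^{3\gamma\epsilon}+\mathcal R)Z_0,\qquad(1-\mathcal R)Z_0\le e^{3\gamma\epsilon}J_\eta Z_\eta,\tag{S14}$$

where

$$\mathcal R=\Lambda^{(1+\gamma)L}\big[\omega(2br^a)+(1+J_\eta)r^{a\gamma}\big].$$

At fixed $L$, $\mathcal R\to0$ as $r\to0$. Hence

$$\limsup_{r\to0}|\log(J_\eta Z_\eta/Z_0)|\le3\gamma\epsilon,$$

which is Eq. 9. Finally, the upper local dimension of a finite measure on $M$ is at most $m$ almost everywhere, so any $\gamma>m$ is admissible. ∎

## 6 Real-time analysis: proof of Theorem 3

The function $\log\phi$ is $\gamma$-Lipschitz. Replacing $\zeta^\eta$ by $\mathbf x(t_*+\eta)$ changes $D_\eta$ by at most $C\operatorname{dist}(\mathbf x(t_*),\zeta)$. Therefore

$$|\log\hat\beta_\eta-\log\beta_\eta|\le C\gamma\operatorname{dist}(\mathbf x(t_*),\zeta)/r.\tag{S15}$$

Since $\zeta$ lies in the support of $\mu$, the right side tends to zero as $N\to\infty$. This proves (a).

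For (b), Lemma 1 gives $\omega(r)=Cr^{a_0}$. Choose $A$ so large that $r=e^{-AL}$ satisfies $r^a\le\Lambda^{-L}$ and $\mathcal R\le e^{-\delta L}$ for large $L$. By Eq. S14,

$$|\log(J_\eta Z_\eta/Z_0)|\le Ce^{-\delta L}.$$

Consider the three observables

$$\phi(D_0/r),\qquad\phi(D_\eta/r),\qquad\big(1-e^{\delta L}\operatorname{dist}(\cdot,\zeta)/r\big)^+.$$

For some constant $A'$, their Lipschitz norms and the reciprocals of their means are at most $e^{A'L}$. For the means we use $\mu(B_\rho)\ge\rho^{\gamma'}$.

By exponential decay of correlations, each time average has variance at most $Ce^{2A'L}/N$. By Chebyshev's inequality, all three relative errors are at most $e^{-\delta L}$, except on an event of probability at most $Ce^{(4A'+2\delta)L}/N$. With $c_0=1/(8A'+4\delta)$, this probability is at most $CN^{-1/2}$.

Outside that event, $|\log(\beta_\eta J_\eta)|\le Ce^{-\delta L}\le C'N^{-c_0\delta}$. The third time average is also positive, so $\operatorname{dist}(\mathbf x(t_*),\zeta)\le re^{-\delta L}$. Eq. S15 then gives the same bound for $\hat\beta_\eta$.

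A different smooth embedding changes distances and derivative bounds by factors independent of $L$. For large $L$ these factors are absorbed without changing $\Lambda$, $a_0$ or $A'$, provided those constants were chosen with some slack. Thus $A$ and $c_0$ do not depend on the embedding. ∎
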